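\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Limit shapes of minimizers of anisotropic interaction energies}
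\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interaction energies on $\R^d$ with quadratic attraction and repulsion $|x|^{-s}\Omega(x/|x|)$, where $\Omega$ is smooth, even and positive. The minimizers identified so far by convexity arguments are ellipsoids. We determine which shapes occur when convexity is not assumed. For $1\le s<d-1$, a range containing the Coulomb singularity in every dimension $d\ge3$, the weak closure of the set of all normalized minimizers, over all $\Omega$, is an explicit infinite-dimensional convex set. It consists of the measures $(1-|x|^2)_+\nu$ such that the unit ball maximizes a smoothed $s$-density of $\nu$. Each of these shapes can be made to persist, up to any prescribed error, for all large values of the anisotropy parameter. For $0<s<1$ we obtain a necessary and a sufficient condition which differ only in a borderline case. The proof encodes a shape in the set of directions of a random fractal set.
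\end{abstract}

\section{Introduction}

This paper is about the global minimizers, among probability measures on $\R^d$ with $d\ge2$, of the interaction energy
\begin{equation}\label{E}
E[\rho]=\frac12\iint W(x-y)\rd\rho(y)\rd\rho(x),\qquad W(x)=|x|^{-s}\Omega(\bar x)+|x|^2,\quad 0<s<d,
\end{equation}
where $\bar x=x/|x|\in S^{d-1}$. The angle function is subject to
\[
\text{{\bf (H)}: $\Omega$ is smooth, even and strictly positive.}
\]
Following Carrillo and Shu \cite{CS3}, we also consider the family
\begin{equation}\label{Walpha}
W_\alpha(x)=|x|^{-s}(1+\alpha\omega(\bar x))+|x|^2,\qquad \alpha\ge0,
\end{equation}
under the assumption
\[
\text{{\bf (h)}: $\omega$ is smooth and even, and $\min\omega=0$.}
\]

The known descriptions of minimizers rest on linear interpolation convexity (LIC), which here amounts to nonnegativity of the Fourier transform of the repulsive part \cite{CS2,CS3}. Mora, Rondi and Scardia \cite{MRS} found the semicircle law for the logarithmic energy of edge dislocations. Ellipses and spheroids were then obtained for related one-parameter families \cite{CMMRSV1,CMMRSV2}. Carrillo and Shu proved that LIC makes the minimizer a linear image of the isotropic one, in two dimensions \cite{CS2} and for axisymmetric potentials in three \cite{CS3}. The symmetry assumption was removed in \cite{MMRSV} for the Coulomb singularity, and in \cite{FMMRSV} for $s\in[d-3,d)\cap(0,5]$ and a strictly positive Fourier transform. See \cite{Mora} for a survey, and \cite{BX} for recent regularity results under the same sign condition.

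Much less is known without convexity. For special $\omega$ and large $\alpha$, comparison with a convex energy gives collapse to a segment or a flat disc \cite{CS2,CS3}, which are degenerate ellipsoids. Other results are qualitative: lower bounds on the dimension \cite{BCLR}, absence of interior points in superlevel sets \cite{CS1}, and expansion in at least two directions \cite{CS3}. The shape of the minimizers for intermediate $\alpha$, and for large $\alpha$ when $1\le s<2$, is left open in \cite{CS3}. The question behind these problems is what replaces the ellipsoid once convexity is lost. We answer it by finding all the shapes that can occur.

Multiplying $\Omega$ by a constant dilates the minimizers, so we fix a scale. A probability measure is \emph{normalized} if it has center of mass $0$ and second moment $s/(s+4)$. Every minimizer has a normalized version, obtained by translation and dilation. Let $\cM_s$ be the weak closure of the set of normalized minimizers, where $\Omega$ runs over all functions satisfying {\bf (H)}. We call its elements \emph{limit shapes}. For a Radon measure $\nu\ge0$ put
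\begin{equation}\label{D}
D_\nu(c,r)=r^{-s}\int\Big(1-\frac{|x-c|^2}{r^2}\Big)_+^2\rd\nu(x),\qquad c\in\R^d,\ r>0,
\end{equation}
and call $B(c,r)$ a \emph{densest ball} of $\nu$ if $(c,r)$ maximizes $D_\nu$. Define
\begin{equation}\label{G}
\cG_s=\Big\{(1-|x|^2)_+\,\nu\ :\ D_\nu(c,r)\le D_\nu(0,1)=\frac4{s+4}\ \text{ for all }c,r\Big\}.
\end{equation}
Our results are the following.
\begin{itemize}
\item (Theorem \ref{thm_nec}) For all $0<s<d$ we have $\cM_s\subset\cG_s$. Thus every minimizer obeys bounds which do not depend on $\Omega$.
\item (Theorem \ref{thm_main}) For $1\le s<d-1$ there are no other restrictions:
\[
\cM_s=\cG_s .
\]
Moreover, each $\mu\in\cG_s$ is approximated, up to the reflection $x\mapsto-x$, by \emph{all} the normalized minimizers for a suitable $\Omega$.
\item (Theorem \ref{thm_alpha}) In the same range, the approximation can be made to hold for $W_\alpha$ with one $\omega$ and all large $\alpha$. This $\omega$ vanishes only at the poles, and does so nondegenerately.
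\item (Theorem \ref{thm_small}) For $0<s<1$ segments have finite energy and impose a further condition $(\mathrm C_m)$. Every limit shape satisfies it with an explicit constant $m=m_s$. Every measure satisfying it with some $m>m_s$ is a limit shape.
\end{itemize}
So for $1\le s<d-1$ the limit shapes form a convex set, although the energies are not convex. Any bounded density with compact support produces a limit shape by cutting it off at a densest ball, and supports with any number of components, cavities or handles occur (Corollary \ref{cor}). In three dimensions the restriction $s<2$ is sharp. For $2\le s<3$ the Fourier transform is positive for every $\Omega$ \cite[Lemma 2.1]{CS3}, so all minimizers are ellipsoidal \cite[Theorem 1.1]{FMMRSV}.

Section \ref{sec_nec} proves the necessary conditions. The converse is an inverse design problem. For finite configurations and radial potentials such problems are studied in \cite{CK,Tor}, where one can favor the distances occurring in the target. Here only directions can be favored. Directions do not see scale or position, and a target with interior points determines all of them. In Section \ref{sec_rigid} we therefore replace the target by many tiny, randomly placed copies of a Cantor set with a small difference set, and make $\Omega$ small on the directions joining different copies. This is where $s<d-1$ enters. The main step is to show that a measure which uses these directions must reproduce the target up to a homothety, or lie on a line. In Section \ref{sec_select} this rigidity is used to produce a local repulsion with a prescribed coefficient, and Section \ref{sec_shapes} identifies the resulting minimizers.

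Three ingredients have well-known ancestors. The Cantor sets are in the spirit of Falconer's lattice examples \cite{Fal}. The local repulsion arises from sets of critical capacity, as does the ``strange term'' of Cioranescu and Murat \cite{CM}. Lemma \ref{lem_par} is a version for measures of an elementary fact about parallel redrawings \cite{Whi}.

Our statements concern weak convergence, so they describe the macroscopic distribution of mass and not its fine structure. The angle functions we construct oscillate strongly and are not axisymmetric. Finding the minimizers for a given simple $\omega$ beyond convexity remains open in general, and we do not settle the borderline case $m=m_s$ for $0<s<1$.

\section{Bounds that hold for every angle function}\label{sec_nec}

Let $\cP$ be the set of probability measures on $\R^d$, with a fixed metric for weak convergence. For $\Omega\ge0$ write
\[
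I_\Omega[\rho]=\iint|x-y|^{-s}\Omega(\overline{x-y})\rd\rho(y)\rd\rho(x),\qquad E_\Omega[\rho]=\frac12I_\Omega[\rho]+\int|x|^2\rd\rho .
\]
We abbreviate $I=I_1$, $U^\rho=|\cdot|^{-s}*\rho$ and $\Var[\rho]=\min_c\int|x-c|^2\rd\rho$. Since $E=\frac12I_\Omega+\Var$, the minimizers of $E_\Omega$ are the minimizers of \eqref{E} with center of mass $0$. We use the constants
\[
u_s=\frac4{s+4},\qquad V_s=\frac s{s+4},\qquad e_s=\frac{s+2}{s+4},\qquad J_s=u_sV_s^{s/2}.
\]
Standard facts, labelled (F1)--(F5), are listed in Appendix \ref{app}.

For a normalized $\mu$ supported in the closed unit ball and $m\ge0$, put
\[
Q_m(g)=\int g^2(1-|x|^2)\rd\mu-\frac m2\iint\frac{|g(x)-g(y)|^2}{|x-y|^s}\rd\mu(y)\rd\mu(x).
\]
We say that such a $\mu$ satisfies $(\mathrm C_m)$ if $mU^\mu\le1-|x|^2$ on $\supp\mu$ and
\begin{equation}\label{Cm}
Q_m(g)\Var[g\mu]^{s/2}\ge J_s\qquad\text{for all Lipschitz $g\ge0$ with }\int g\rd\mu=1 .
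\end{equation}
Equality holds for $g=1$. For $0<s<1$ define
\begin{equation}\label{ms}
m_s=J_s\Big/\inf\big\{I[\sigma]\Var[\sigma]^{s/2}:\ \sigma\in\cP\text{ has no atoms and is carried by a line}\big\}.
\end{equation}
The one-dimensional minimizer recalled in \cite[Appendix A]{CS3} gives $m_s=\frac{2s^{s/2}\cos(\pi s/2)}{(s+1)\pi}\,\mathrm B(\frac12,\frac{3+s}2)$, with $\mathrm B$ the Beta function.

\begin{theorem}\label{thm_nec}
Assume $0<s<d$. Then $\cM_s\subset\cG_s$. If $s<1$, every $\mu\in\cM_s$ also satisfies $(\mathrm C_{m_s})$.
\end{theorem}

\begin{lemma}\label{lem_G}
The set $\cG_s$ is convex and compact. Its elements are normalized probability measures on the closed unit ball, and satisfy $\mu(B(c,r))\le2^{s+1}r^s$ for all $c,r$.
\end{lemma}

\begin{proof}
Let $\mu=(1-|x|^2)_+\nu$ be as in \eqref{G}. The function $D_\nu$ is $C^1$, and the vanishing of its gradient at $(0,1)$ reads $\int x\rd\mu=0$ and $4\int|x|^2\rd\mu=su_s$. Hence $\mu$ has second moment $V_s$ and mass $D_\nu(0,1)+V_s=1$. The inequality $D_\nu(c,2r)\le1$ gives $\nu(B(c,r))\le2^{s+1}r^s$. We may take $\nu$ supported in the closed unit ball, and then its mass is bounded. The conditions in \eqref{G} are preserved by convex combinations and weak limits of such $\nu$.
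\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nec}]
Let $\rho$ be a normalized minimizer of $E_\Omega$, and put $K(x)=|x|^{-s}\Omega(\bar x)$ and $m=\min\Omega$. Optimality under dilations gives $I_\Omega[\rho]=u_s$ and $E_\Omega[\rho]=e_s$. The variations $(1+\epsilon\phi)\rho$, with $\phi$ bounded and of mean zero, show that $K*\rho+|x|^2$ is constant $\rho$-a.e. Integrating, the constant is $u_s+V_s=1$. By lower semicontinuity,
\[
mU^\rho\le K*\rho\le1-|x|^2\quad\text{on }\supp\rho .
\]
So $\supp\rho$ is a compact subset of the open unit ball. If $g\ge0$ is bounded and $\int g\rd\rho=1$, then
\[
I_\Omega[g\rho]=\int g^2\,K*\rho\rd\rho-\frac12\iint K(x-y)|g(x)-g(y)|^2\rd\rho\rd\rho\le Q_m(g).
\]
Comparing $\rho$ with translates and dilates of any $\sigma\in\cP$, and using (F1), gives $I_\Omega[\sigma]\Var[\sigma]^{s/2}\ge J_s$. The choice $\sigma=g\rho$ shows that $\rho$ satisfies $(\mathrm C_m)$, and hence $(\mathrm C_{m'})$ for $0\le m'\le m$.

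Put $\nu=\rho/(1-|x|^2)$, so that $D_\nu(0,1)=u_s$. Fix $(c,r)$ with $D=D_\nu(c,r)>0$, and let
\[
\phi=(1-|x-c|^2/r^2)_+,\qquad G=\int\phi\rd\nu,\qquad u=r^sD/G .
\]
Define $g$ by $g\rho=\phi\nu/G$. Then $Q_0(g)=u^2/(r^sD)$ and $\Var[g\rho]\le r^2(1-u)$. Thus $(\mathrm C_0)$ gives
\[
J_sD\le u^2(1-u)^{s/2}\le u_sJ_s,
\]
because $u^2(1-u)^{s/2}$ is largest at $u=u_s$. Hence $\rho\in\cG_s$, and $\cM_s\subset\cG_s$ by Lemma \ref{lem_G}.

If $s<1$, taking $\sigma$ on a line in a direction where $\Omega$ is minimal gives $m\ge m_s$. It remains to note that $(\mathrm C_{m_s})$ is preserved by weak limits $\rho_n\to\mu$. Both integrands in $Q_m(g)$ are continuous when $g$ is Lipschitz. Also, every $x\in\supp\mu$ is a limit of points $x_n\in\supp\rho_n$, and then $U^\mu(x)\le\liminf U^{\rho_n}(x_n)$.
\end{proof}

\begin{remark}
A normalized minimizer therefore gives mass at most $C(d,s)r^{s-1}$ to any cylinder of radius $r\le1$. For $s>1$, minimizers thus spread at a comparable rate in at least two directions, whatever $\Omega$ is. This is a quantitative form of the expansion found in \cite[Section 5.3]{CS3}.
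\end{remark}

\section{Rigidity of measures with prescribed directions}\label{sec_rigid}

From now on $0<s<d-1$. A \emph{homothety} is a map $h(x)=\kappa(x-c)$ with $\kappa\in\R\setminus\{0\}$. A \emph{conic} is the zero set, in an affine two-plane, of a nonzero polynomial of degree at most two. In particular lines are conics.

Let $k=\lfloor s\rfloor+1$, so that $k-1\le s<k\le d-1$, and let
\[
T=\{(u,|u|^4,0):u\in\R^k\}\subset\R^k\times\R\times\R^{d-k-1}.
\]
A \emph{template} is a disjoint union $S=S_1\cup\dots\cup S_N$ of \emph{pieces} $S_i=h_i(T_i)$, where the $h_i$ are homotheties and the $T_i$ are pairwise disjoint compact subsets of $T$.

\begin{lemma}\label{lem_template}
Let $S$ be a template and let $\rho\in\cP$ satisfy $I[\rho]<\infty$.
\begin{itemize}
\item[(i)] $\rho(h(S)\cap h'(S))=0$ for any two distinct homotheties $h,h'$.
\item[(ii)] If $s\ge1$, then $\rho$ vanishes on conics. If $s<1$, then every conic meets $S$ in a finite set.
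\end{itemize}
\end{lemma}

\begin{proof}
The map $x\mapsto\kappa x+(a,b,b')$ sends $T$ to $\{(u,\kappa^{-3}|u-a|^4+b,b')\}$. Unless it is the identity, this image meets $T$ only above the zero set of a nonzero polynomial on $\R^k$. The intersection then has $\sigma$-finite $\mathcal H^{k-1}$ measure, and so does any homothetic copy of it. Such sets are $\rho$-null by (F3). So if $h(S_i)\cap h'(S_j)$ has positive measure, then $hh_i=h'h_j$. This forces $T_i\cap T_j\ne\emptyset$, hence $i=j$ and $h=h'$.

The first claim in (ii) is (F3). For the second, $T$ is the plane curve $(u,u^4)$, on which no nonzero polynomial of degree at most two vanishes identically.
\end{proof}

Let $I[\rho]<\infty$. The \emph{blocks} of $\rho$ are the sets $h(S)$ of positive $\rho$-measure and the lines of positive $\rho$-measure. The latter occur only if $s<1$. By Lemma \ref{lem_template}, distinct blocks overlap in null sets, so there are countably many. The set of \emph{linked} pairs is
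\[
\cL_\rho=\bigcup_{\text{blocks }h(S)}\ \bigcup_{i\ne j}h(S_i)\times h(S_j)\ \cup\bigcup_{\text{line blocks }L}L\times L .
\]
Given $\eta,\Lambda>0$, define
\begin{equation}\label{cE}
\cE[\rho]=\frac\eta2I[\rho]+\frac\Lambda2\iint_{\cL_\rho^c}|x-y|^{-s}\rd\rho\rd\rho+\int|x|^2\rd\rho,
\end{equation}
with $\cE[\rho]=\infty$ if $I[\rho]=\infty$.

\begin{theorem}\label{thm_rigid}
Let $S$ be a template and $\eta,\Lambda>0$. Let $\rho^*=\sum_iw_i^*\sigma_i\in\cP$, where $w_i^*\ge0$ and each $\sigma_i$ is a probability measure on $S_i$ with $I[\sigma_i]<\infty$. There are compact symmetric sets $A_n\subset S^{d-1}$ such that $\Omega_n=\eta+\Lambda\chi_{S^{d-1}\setminus A_n}$ satisfies
\begin{equation}\label{upper}
\limsup_{n\to\infty}\ \inf_\cP E_{\Omega_n}\le\frac\eta2I[\rho^*]+\frac\Lambda2\sum_i(w_i^*)^2I[\sigma_i]+\int|x|^2\rd\rho^*,
\end{equation}
and
\begin{equation}\label{lower}
\liminf_{n\to\infty}E_{\Omega_n}[\rho_n]\ge\cE[\rho]\qquad\text{whenever }\rho_n\to\rho .
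\end{equation}
\end{theorem}

We first construct the sets $A_n$ and prove \eqref{upper}. The proof of \eqref{lower} combines a counting argument with a geometric lemma.

\subsection{Construction of the direction sets}

Fix $s'\in(s,d-1)$ and an integer $M\ge2$ so large that
\[
\beta:=s'\,\frac{\log(2M-1)}{\log M}<d-1 .
\]
With $\zeta=M^{-d/s'}<1/M$, let $\cC$ be a dilate, contained in the unit ball, of
\[
\Big\{\sum_{j\ge1}\zeta^jz_j:\ z_j\in\{0,\dots,M-1\}^d\Big\}.
\]
Its natural probability measure $\gamma$ satisfies $\gamma(B(x,r))\le Cr^{s'}$, so $I[\gamma]<\infty$. For each $j$, the set $\cC-\cC$ is covered by $(2M-1)^{dj}$ cubes of side $C\zeta^j$. Hence its upper box dimension is at most $\beta$.

Let $n$ be so large that the pieces are more than $4/n$ apart. Attach $N_n=\lceil n^{s+1}\rceil$ \emph{labels} to each piece, and write $i(a)$ for the piece of the label $a$. Choose independent random points $q_a$ with law $\sigma_{i(a)}*\vartheta_n$, where $\vartheta_n$ is the uniform probability on $B(0,1/n)$. Pick $p_a\in S_{i(a)}$ with $|p_a-q_a|\le1/n$, and put $\cC_a=q_a+\cC/n$. For $i(a)\ne i(b)$ define the \emph{channel}
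\[
A_{ab}=\{\pm\overline{x-y}:x\in\cC_a,\ y\in\cC_b\},
\]
and let $A_n$ be the union of all channels. Note that
\begin{equation}\label{almostpar}
|e\wedge(p_a-p_b)|\le4/n\qquad\text{for }e\in A_{ab}.
\end{equation}

Although $t$ points determine about $t^2/2$ directions, they can involve only $O(t)$ labels.

\begin{lemma}\label{lem_few}
Let $C_0=2d/(d-1-\beta)$. Almost surely, the following holds for every $t$ and all $y_1,\dots,y_t\in\R^d$: at most $C_0t$ labels belong to channels that contain one of the directions $\overline{y_i-y_j}$, $y_i\ne y_j$.
\end{lemma}

\begin{proof}
Regard these channels as the edges of a graph on the labels. If they involve $v$ labels, the graph contains a forest with $r\ge v/2$ edges. For each edge $ab$ of the forest there are indices $i,j$, a number $\tau\in\R$ and $z\in\cC-\cC$ such that
\[
q_a-q_b=\tau(y_i-y_j)-z/n .
\]
Fix $t$, the forest and the indices, for which there are countably many choices. The vector $(q_a-q_b)_{ab}\in\R^{dr}$ then lies in a fixed polynomial image of $\R^{dt}\times\R^r\times(\cC-\cC)^r$. This set has Hausdorff dimension at most $dt+r+\beta r$, so it is Lebesgue null if $r>dt/(d-1-\beta)$. Since the edges form a forest, the linear map $(q_a)_a\mapsto(q_a-q_b)_{ab}$ is onto $\R^{dr}$. The random vector thus has a density, and almost surely avoids the null set.
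\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $\gamma_n$ be the image of $\gamma$ under $x\mapsto x/n$, and put
\[
\sigma_{i,n}=\frac1{N_n}\sum_{i(a)=i}\gamma_n(\cdot-q_a),\qquad\rho_n^*=\sum_iw_i^*\sigma_{i,n}.
\]
All directions between $\supp\sigma_{i,n}$ and $\supp\sigma_{j,n}$, $i\ne j$, lie in $A_n$. Hence
\[
E_{\Omega_n}[\rho_n^*]\le X_n:=\frac\eta2I[\rho_n^*]+\frac\Lambda2\sum_i(w_i^*)^2I[\sigma_{i,n}]+\int|x|^2\rd\rho_n^*.
\]
Separating the terms with equal labels, and using independence and (F2),
\[
\mathbb E\,I[\rho_n^*]\le I[\rho^**\vartheta_n*\gamma_n]+\frac{n^sI[\gamma]}{N_n}\le I[\rho^*]+\frac{I[\gamma]}n .
\]
Likewise $\mathbb E\,I[\sigma_{i,n}]\le I[\sigma_i]+I[\gamma]/n$, and the expected second moment converges to that of $\rho^*$. The event $X_n\le\mathbb EX_n$ has positive probability. For each $n$ we fix a realization in this event for which Lemma \ref{lem_few} holds. This defines $A_n$ and proves \eqref{upper}.
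\end{proof}

\subsection{Parallel differences}

\begin{lemma}\label{lem_par}
Let $\lambda,\lambda'$ be finite measures on $\R^d\times\R^d$ whose first marginals vanish on conics. There is a countable family $\Phi$ of maps $\phi(y)=\kappa y+c$, $\kappa\in\R$, with the following property. For $\lambda\otimes\lambda'$-a.e.\ pair $((y,x),(y',x'))$ with $(y-y')\wedge(x-x')=0$, some $\phi\in\Phi$ satisfies $x=\phi(y)$ and $x'=\phi(y')$.
\end{lemma}

\begin{proof}
Two distinct maps of this form agree at one point at most, so their graphs overlap in a $\lambda'$-null set. Let $\Phi$ be the countable family of maps whose graph has positive $\lambda'$-measure. Almost every pair $z=(y,x)$, $z'=(y',x')$ has $y\ne y'$. If moreover $x-x'=\kappa(z,z')(y-y')$, then $z$ and $z'$ lie on a unique graph. Let $R$ be the set of such pairs whose graph does not come from $\Phi$, and suppose that $R$ has positive measure.

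For fixed $z$, the level sets of $\kappa(z,\cdot)$ in the section $R_z$ are $\lambda'$-null. So almost every triple $z_i=(y_i,x_i)$, $i=1,2,3$, in $R_z$ has distinct values $\kappa_i=\kappa(z,z_i)$ and non-collinear $y_i$. By Fubini's theorem, there is one triple for which this happens for all $z$ in a set $Z$ with $\lambda(Z)>0$. Translating, assume $y_1=x_1=0$. For $(y,x)\in Z$ we have $x=\kappa_1y$ and
\[
(\kappa_1-\kappa_i)y=x_i-\kappa_iy_i,\qquad i=2,3 .
\]
Thus $y\in\mathrm{span}(x_2,y_2)\cap\mathrm{span}(x_3,y_3)$. Since lines are null, both spans are the same two-plane $P$. In $P$ we regard $\wedge$ as scalar, and $x_2\wedge y_2\ne0$, $y_3\wedge y_2\ne0$. The relation $(\kappa_1y-x_i)\wedge(y-y_i)=0$ reads $\kappa_1\,y_i\wedge y=x_i\wedge(y-y_i)$. Eliminating $\kappa_1$,
\[
(y_3\wedge y)\,\big(x_2\wedge(y-y_2)\big)-(y_2\wedge y)\,\big(x_3\wedge(y-y_3)\big)=0 .
\]
The left side is a polynomial of degree at most two in $y\in P$, and it is nonzero at $y=2y_2$. So $y$ lies on a fixed conic for all $(y,x)\in Z$, a contradiction.
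\end{proof}

\subsection{Completing the proof of Theorem \ref{thm_rigid}}

\begin{proof}[Proof of \eqref{lower}]
Passing to a subsequence, assume that $E_{\Omega_n}[\rho_n]$ converges to a finite limit. Then $I[\rho]<\infty$ since $\Omega_n\ge\eta$. Let $\pi_n$ be the restriction of $\rho_n\otimes\rho_n$ to the pairs $y\ne y'$ with $\overline{y-y'}\in A_n$. We may assume $\pi_n\to\pi\le\rho\otimes\rho$. By lower semicontinuity,
\[
\lim E_{\Omega_n}[\rho_n]\ge\frac\eta2I[\rho]+\frac\Lambda2\iint|y-y'|^{-s}\rd(\rho\otimes\rho-\pi)+\int|x|^2\rd\rho .
\]
It is therefore enough to prove that $\pi(\cL_\rho^c)=0$.

\emph{Step 1: each point has a short list of labels.} Fix an integer $t\ge2$, and order the channels. Let $\ch(y,y')=\{a,b\}$ if $A_{ab}$ is the first channel containing $\overline{y-y'}$. Let $\ch(y,y')=\emptyset$ if there is none or if $y=y'$. Put
\[
P(y,a)=\rho_n\{y':a\in\ch(y,y')\},\qquad P(a)=\int P(y,a)\rd\rho_n(y),
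\]
and define the list
\[
\cN(y)=\{a:\ P(y,a)\ge t^{-2}\ \text{ or }\ P(a)\ge t^{-2}\}.
\]
Since $\sum_aP(y,a)\le2$ and $\sum_aP(a)\le2$, the list has at most $J=4t^2$ elements. Call $(y,y')$ \emph{fresh} if $\ch(y,y')\not\subset\cN(y)\cup\cN(y')$, and let $\varphi$ be the $\rho_n\otimes\rho_n$-measure of the fresh pairs. We claim that
\begin{equation}\label{fresh}
\varphi\le\frac{4C_0}{t-1}.
\end{equation}

Take independent samples $Y_1,\dots,Y_t$ from $\rho_n$. Condition on $Y_i,Y_j$, suppose that this pair is fresh, and choose a label $a\in\ch(Y_i,Y_j)$ outside both lists. For any other pair of indices $\{i',j'\}$, the conditional probability that $a\in\ch(Y_{i'},Y_{j'})$ is $P(Y_i,a)$, $P(Y_j,a)$ or $P(a)$. Each of these is less than $t^{-2}$. So with conditional probability at least $1/2$, the label $a$ occurs for no other pair. The expected number of labels occurring in the sample is thus at least $\frac12\binom t2\varphi$. Lemma \ref{lem_few} bounds this number by $C_0t$, which gives \eqref{fresh}.

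\emph{Step 2: passage to the limit.} Enumerate $\cN(y)$ as $a_1(y),\dots,a_J(y)$ in a Borel way, padding with a fixed label. Put
\[
\Xi_n(y)=(y,p_{a_1(y)},\dots,p_{a_J(y)})\in\R^d\times S^J,\qquad\Gamma_n=(\Xi_n)_\#\rho_n .
\]
Let $\Pi_n\le\Gamma_n\otimes\Gamma_n$ be the image under $\Xi_n\times\Xi_n$ of the part of $\pi_n$ on non-fresh pairs. Along a subsequence, $\Gamma_n\to\Gamma$ and $\Pi_n\to\Pi\le\Gamma\otimes\Gamma$. The first marginal of $\Gamma$ is $\rho$. By \eqref{fresh}, the projection of $\Pi$ to the variables $(y,y')$ is at most $\pi$, and misses a mass of at most $4C_0/(t-1)$.

The pieces are compact and disjoint, so \eqref{almostpar} passes to the limit. Hence, for $\Pi$-a.e.\ pair, two of the $2J$ list entries, say $x$ and $x'$, satisfy
\begin{equation}\label{par}
x,x'\text{ lie in different pieces},\qquad(y-y')\wedge(x-x')=0 .
\end{equation}

\emph{Step 3: for $\Gamma\otimes\Gamma$-a.e.\ pair, \eqref{par} implies $(y,y')\in\cL_\rho$.} We use the following consequence of Fubini's theorem. Suppose that $y'$ lies on one of countably many lines through $y$, which depend measurably on $y$ and its list only. Then, for almost every such pair, that line has positive $\rho$-measure, and so the pair is linked. The same holds with $y$ and $y'$ exchanged. This settles the case where $x$ and $x'$ come from the same list.

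Now fix a position in each list, let $x$ and $x'$ be the corresponding entries, and let $\lambda,\lambda'$ be the laws of $(y,x)$ and $(y',x')$.

If $s\ge1$, Lemma \ref{lem_par} applies by Lemma \ref{lem_template}(ii). It gives $x=\phi(y)$ and $x'=\phi(y')$ with $\phi$ in a countable family. As $x\ne x'$, the map $\phi$ is a homothety. With $h=\phi^{-1}$, the points $y,y'$ lie in different pieces of $h(S)$. The countably many $h$ for which $h(S)$ is not a block contribute a null set.

If $s<1$, the pairs for which $x$ or $x'$ is an atom of its law are covered by the observation above. Remove the atoms. The remaining parts of the laws of $x$ and $x'$ vanish on conics, by Lemma \ref{lem_template}(ii). Lemma \ref{lem_par}, with the roles of the two variables exchanged, gives $y=\phi(x)$ and $y'=\phi(x')$. Since $y\ne y'$ almost everywhere, $\phi$ is a homothety, and we conclude as before.

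Steps 2 and 3 give $\pi(\cL_\rho^c)\le4C_0/(t-1)$. Letting $t\to\infty$ finishes the proof.
\end{proof}

\section{Prescribing the minimizers}\label{sec_select}

Let $m\ge0$, and let $\nu$ be a finite measure with compact support such that
\begin{equation}\label{nu}
I[\nu]<\infty,\qquad\sup_x\nu(B(x,r))=o(r^s)\quad\text{as }r\to0 .
\end{equation}
A \emph{density} is a function $f\ge0$ in $L^2(\nu)$ with $\int f\rd\nu=1$. For a density $f$ and a homothety $h(x)=\kappa(x-c)$, define
\begin{equation}\label{F}
F(f,h)=\frac12|\kappa|^{-s}\Big(mI[f\nu]+\int f^2\rd\nu\Big)+\int|h(x)|^2f\rd\nu ,
\end{equation}
where the term $mI[f\nu]$ is absent if $m=0$. We regard $F(f,h)$ as an energy of the measure $h_\#(f\nu)$. The next theorem shows that anisotropic energies can imitate it.

\begin{theorem}\label{thm_select}
Let $f_*$ be a bounded density and $\theta=F(f_*,\id)$. Let $\cK\subset\cP$ be a closed set such that $F(f,h)>\theta$ whenever $h_\#(f\nu)\in\cK$. If $s<1$, assume also that $\theta<e_s(m/m_s)^{2/(s+2)}$. Then, for every $\theta'>\theta$ close enough to $\theta$, there is $\Omega$ satisfying {\bf (H)} with
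\begin{equation}\label{gap}
\min_\cP E_\Omega<\theta'<\inf_\cK E_\Omega .
\end{equation}
In particular no minimizer of $E_\Omega$ lies in $\cK$.
\end{theorem}

\begin{proof}
\emph{Step 1: the templates.} For small $\ell>0$, let $\square_i$ be the half-open cubes of the grid $\ell\mathbb Z^d$ with $\nu_i:=\nu(\square_i)>0$. Put $\eta=m+\ell$. By \eqref{nu} we can choose $\Lambda=\Lambda(\ell)\to\infty$ with $\Lambda\max_i\nu_i=o(\ell^s)$.

Let the $T_i$ be the parts of $T$ above disjoint closed balls inside the unit ball of $\R^k$. They are uniformly bi-Lipschitz images of $k$-dimensional balls, and $k>s$. Hence $\capa(T_i)\ge c\,(\operatorname{diam}T_i)^s$, with $c$ independent of $i$ and $\ell$. Let $S_i$ be a homothetic copy of $T_i$ which contains the center of $\square_i$ and has
\[
\capa(S_i)=\Lambda\nu_i .
\]
Then $\max_i\operatorname{diam}S_i=o(\ell)$. So for small $\ell$ we have $S_i\subset\square_i$ and $\dist(S_i,S_j)\ge\ell/2$ for $i\ne j$. Let $\cE_\ell$ be the functional \eqref{cE} for this template.

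\emph{Step 2: the upper bound.} Let $\sigma_i$ be the equilibrium measure of $S_i$, and $w_i^*=\int_{\square_i}f_*\rd\nu$. By the Cauchy--Schwarz inequality,
\[
\Lambda\sum_i(w_i^*)^2I[\sigma_i]=\sum_i\frac{(w_i^*)^2}{\nu_i}\le\int f_*^2\rd\nu .
\]
In particular the terms $i=j$ contribute $O(1/\Lambda)$ to $I[\rho^*]$. For $x\in\square_i$, $y\in\square_j$ and $i\ne j$, we have
\[
\big|\dist(S_i,S_j)-|x-y|\big|\le2\sqrt d\,\ell\le4\sqrt d\,\dist(S_i,S_j).
\]
Dominated convergence then gives $\limsup_{\ell\to0}I[\rho^*]\le I[f_*\nu]$. The second moment of $\rho^*$ tends to that of $f_*\nu$. Thus the right side of \eqref{upper} is at most $\theta+o(1)$ as $\ell\to0$.

\emph{Step 3: the lower bound.} We show that
\begin{equation}\label{lowK}
\liminf_{\ell\to0}\ \inf_\cK\cE_\ell>\theta .
\end{equation}
Otherwise there are $\rho_\ell\in\cK$, along a sequence $\ell\to0$, with $\cE_\ell[\rho_\ell]\le\theta+o(1)$. The second moments are bounded, so we may assume $\rho_\ell\to\rho\in\cK$. For every $R>0$,
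\[
(\rho_\ell\otimes\rho_\ell)(\cL_{\rho_\ell}^c)\le CR^s/\Lambda+C/R^2 ,
\]
so the left side tends to $0$. The blocks are essentially disjoint, and the sum of the squares of their masses is at least $(\rho_\ell\otimes\rho_\ell)(\cL_{\rho_\ell})$. Hence one block has mass $1-o(1)$.

Suppose that this block is a line along a subsequence. Then $s<1$ and $\rho$ is carried by a line. By (F1) and \eqref{ms},
\[
\theta\ge\frac m2I[\rho]+\int|x|^2\rd\rho\ge e_s(m/m_s)^{2/(s+2)},
\]
against the hypothesis.

So the block is $h_\ell(S)$, with $h_\ell(x)=\kappa_\ell(x-c_\ell)$. Put $w_i=\rho_\ell(h_\ell(S_i))$. Almost every pair in $h_\ell(S_i)\times h_\ell(S_i)$ is unlinked, because other blocks meet $h_\ell(S)$ in null sets. Therefore $\sum_iw_i^2\to0$. By the choice of the capacities,
\begin{equation}\label{disc}
\theta+o(1)\ge\frac m2I[\rho_\ell]+\frac12|\kappa_\ell|^{-s}\sum_i\frac{w_i^2}{\nu_i}+\int|x|^2\rd\rho_\ell .
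\end{equation}

Fix $R$ with $\rho_\ell(B(0,R))\ge3/4$. For small $\ell$, the sets $h_\ell(S_i)$ which meet $B(0,R)$ carry mass at least $1/2$. Since $\max_iw_i\to0$, there are at least two of them, and so $|\kappa_\ell|\ell/2\le2R$. The corresponding cubes thus lie in $B_\ell=B(c_\ell,CR/|\kappa_\ell|)$. By the Cauchy--Schwarz inequality,
\[
|\kappa_\ell|^{-s}\sum_i\frac{w_i^2}{\nu_i}\ge\frac{|\kappa_\ell|^{-s}}{4\nu(B_\ell)}.
\]
The right side tends to infinity if $\kappa_\ell\to0$, as $\nu$ is finite. It also does so if $|\kappa_\ell|\to\infty$, by \eqref{nu}. So $|\kappa_\ell|$ is bounded above and away from $0$. Moreover $c_\ell$ is bounded, since $B_\ell$ meets $\supp\nu$. We may assume that $h_\ell$ converges to a homothety $h$.

Let $f_\ell=w_i/\nu_i$ on $\square_i$. Then $\int f_\ell^2\rd\nu=\sum_iw_i^2/\nu_i$ is bounded, so a subsequence converges weakly in $L^2(\nu)$ to a density $f$. The measure $(h_\ell)_\#(f_\ell\nu)$ is obtained from $\rho_\ell$ by discarding a mass $o(1)$ and moving the rest by $O(\ell)$. Hence $\rho=h_\#(f\nu)$. Lower semicontinuity in \eqref{disc} gives $F(f,h)\le\theta$, contradicting $\rho\in\cK$. This proves \eqref{lowK}.

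\emph{Step 4: smoothing.} Take $\theta'$ strictly between $\theta$ and the left side of \eqref{lowK}. Fix $\ell$ so small that the right side of \eqref{upper} is below $\theta'$ and $\inf_\cK\cE_\ell>\theta'$. By Theorem \ref{thm_rigid} and (F5), for some $n$,
\[
\inf_\cP E_{\Omega_n}<\theta'<\inf_\cK E_{\Omega_n}.
\]
Let $\psi\ge0$ be a smooth even function on $S^{d-1}$ with zero set $A_n$. The functions $\Omega^j=\eta+\Lambda(1-e^{-j\psi})$ satisfy {\bf (H)} and increase to $\Omega_n$. If $\rho_j\to\rho$, lower semicontinuity for each fixed kernel and monotone convergence give $\liminf E_{\Omega^j}[\rho_j]\ge E_{\Omega_n}[\rho]$. By (F5) again, $\Omega=\Omega^j$ satisfies \eqref{gap} for large $j$.
\end{proof}

\begin{remark}
The inequalities \eqref{gap} survive uniformly small perturbations of $\Omega$. The admissible angle functions thus form an open set in the uniform topology, and $\Omega$ may be taken to be a polynomial.
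\end{remark}

\section{Characterization of the limit shapes}\label{sec_shapes}

Write $\check\mu$ for the image of $\mu$ under $x\mapsto-x$. The set of minimizers is invariant under this reflection. We say that a potential \emph{selects $\mu$ up to $\epsilon$} if all its normalized minimizers are within distance $\epsilon$ of $\mu$ or of $\check\mu$.

By Theorem \ref{thm_nec}, the minimizers of $E_\Omega$ with energy at most $1$ are supported in a fixed ball, independent of $\Omega$. There the second moment is weakly continuous. So, given a normalized $\mu$ and $\epsilon>0$, there is an open neighborhood $\cU$ of $\{\mu,\check\mu\}$ with the following property:
\begin{equation}\label{sel}
\text{if \eqref{gap} holds with $\cK=\cP\setminus\cU$ and some $\theta'\le1$, then $\Omega$ selects $\mu$ up to $\epsilon$.}
\end{equation}

\subsection{The case $1\le s<d-1$}

\begin{theorem}\label{thm_main}
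Assume $1\le s<d-1$. For every $\mu\in\cG_s$ and $\epsilon>0$ there is $\Omega$ satisfying {\bf (H)} which selects $\mu$ up to $\epsilon$. Consequently $\cM_s=\cG_s$.
\end{theorem}

A measure may have many densest balls. We break the ties with the help of the following lemma.

\begin{lemma}\label{lem_ball}
Lebesgue measure on the unit ball has a unique densest ball. It is $B(0,r_0)$ for some $r_0>1$.
\end{lemma}

\begin{proof}
For $r\le1$ the maximum of $D(c,r)$ over $c$ is $D(0,r)=Cr^{d-s}$, which increases with $r$. For $r\ge1$, the bathtub principle shows that the maximum over $c$ is attained only at $c=0$. There
\[
D(0,r)=|B(0,1)|\,r^{-s}\Big(1-\frac{2d}{d+2}r^{-2}+\frac d{d+4}r^{-4}\Big).
\]
The $r$-derivative has the sign of a quadratic polynomial in $r^{-2}$. This polynomial is negative at $0$, and positive at $1$ because $D$ is $C^1$. So it has exactly one root in $(0,1)$.
\end{proof}

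\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $\mu=(1-|x|^2)_+\nu_*$ as in \eqref{G}, with $\nu_*$ supported in the closed unit ball. Let $\cU$ be as in \eqref{sel}. If $\max D_\nu=u_s$ and $B(c,r)$ is a densest ball of $\nu$, let $\mu_{c,r}$ be the image of $r^{-s}(1-|x-c|^2/r^2)_+\nu$ under $x\mapsto(x-c)/r$. We call it a \emph{cut-off} of $\nu$. It belongs to $\cG_s$.

We first find a bounded, compactly supported function $\nu$ with $\max D_\nu=u_s$, all of whose cut-offs lie in $\cU$ together with their reflections. By Lemma \ref{lem_ball} and scaling, there is a multiple $\nu_0$ of the indicator function of a ball whose only densest ball is $B(0,1)$, with $D_{\nu_0}(0,1)=u_s$. Let $\phi_\tau$ be a standard mollifier and
\[
\nu_{\delta,\tau}=(1-\delta)\,\nu_**\phi_\tau+\delta\nu_0 .
\]
Averaging over translations gives $D_{\nu_**\phi_\tau}\le u_s$. Therefore
\[
D_{\nu_{\delta,\tau}}\le u_s-\delta(u_s-D_{\nu_0}),\qquad\lim_{\tau\to0}D_{\nu_{\delta,\tau}}(0,1)=u_s .
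\]
For any bounded function with compact support, $D$ tends to $0$ as $(c,r)$ leaves the compact subsets of $\R^d\times(0,\infty)$. So for fixed $\delta$ and $\tau\to0$, the maximum of $D_{\nu_{\delta,\tau}}$ is attained and tends to $u_s$, and all maximizers tend to $(0,1)$. Multiply $\nu_{\delta,\tau}$ by a constant, tending to $1$, to make the maximum equal to $u_s$. All the cut-offs then tend to $(1-\delta)\mu+\delta(1-|x|^2)_+\nu_0$. Taking $\delta$ and then $\tau$ small gives the required $\nu$. After a translation and a rescaling, which do not change the cut-offs, the unit ball is one of its densest balls.

This $\nu$ satisfies \eqref{nu}. Consider \eqref{F} with $m=0$. For $h(x)=\kappa(x-c)$ and $r=1/|\kappa|$,
\[
F(f,h)=1+\int\Big[\frac12r^sf^2-\Big(1-\frac{|x-c|^2}{r^2}\Big)f\Big]\rd\nu\ \ge\ 1-\frac12D_\nu(c,r)\ \ge\ 1-\frac12u_s=e_s .
\]
Equality holds exactly when $B(c,r)$ is a densest ball and $f=r^{-s}(1-|x-c|^2/r^2)_+$. In that case $h_\#(f\nu)$ is $\mu_{c,r}$ or its reflection, and so it lies in $\cU$. By Lemma \ref{lem_G}, $f_*=(1-|x|^2)_+$ is a density, and $F(f_*,\id)=e_s<1$. Theorem \ref{thm_select} now applies with $\cK=\cP\setminus\cU$, and \eqref{sel} gives the first assertion. Hence $\cG_s\subset\cM_s$. The reverse inclusion is Theorem \ref{thm_nec}.
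\end{proof}

\begin{corollary}\label{cor}
Assume $1\le s<d-1$. The set of limit shapes is convex. There is $\epsilon_0>0$ such that, for every Borel set $X\subset B(0,1)$ with $|B(0,1)\setminus X|<\epsilon_0$, some limit shape has a bounded density which is positive exactly on a homothetic copy of $X$.
\end{corollary}

\begin{proof}
Convexity follows from Lemma \ref{lem_G}. Next, $D_{\chi_X}\le D_{\chi_{B(0,1)}}$, and at $(0,r_0)$ the two differ by at most $\epsilon_0$. For small $\epsilon_0$, a densest ball of $\chi_X$ is therefore close to $B(0,r_0)$, and it contains the closed unit ball. The corresponding cut-off of a suitable multiple of $\chi_X$ belongs to $\cG_s$.
\end{proof}

For example, let $d=3$ and $1\le s<2$. The flat disc law is a minimizer by \cite[Theorem 4.2]{CS3}. So every average of its normalized rotated copies is a limit shape, such as two discs crossing at any angle.

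\subsection{Minimizers for large $\alpha$}

Write $x=(x',x_d)$. In three dimensions, for $s<1$, an axisymmetric $\omega$ which vanishes only at the poles, and nondegenerately, forces collapse to a segment \cite[Theorem 4.1]{CS3}. For $s\ge1$ and without symmetry, the zero set of $\omega$ carries no information about the shape.

\begin{theorem}\label{thm_alpha}
Assume $1\le s<d-1$, and let $\mu\in\cG_s$ and $\epsilon>0$. There are $\alpha_0>0$ and $\omega$ satisfying {\bf (h)}, with $\omega(\bar x)\ge c|\bar x'|^2$ for some $c>0$, such that $W_\alpha$ selects $\mu$ up to $\epsilon$ for every $\alpha\ge\alpha_0$.
\end{theorem}

\begin{proof}
Let $\Omega$, $\cK$ and $\theta'\le1$ be as in the proof of Theorem \ref{thm_main}, so that \eqref{gap} holds. For $0<\delta<1$ put
\[
\psi_\delta(\bar x)=1-(\delta^{-2}|\bar x'|^2+\bar x_d^2)^{-s/2},\qquad\omega_\delta=\psi_\delta\Omega .
\]
Then $\omega_\delta$ has the stated properties, and $\psi_\delta\uparrow1$ away from the poles as $\delta\downarrow0$. The angle functions $1+\alpha\omega_\delta$ and $\omega_\delta+1/\alpha$ have the same normalized minimizers. So it suffices to show that, for small $\delta$, \eqref{gap} holds for $\omega_\delta+\tau$ with all $0<\tau\le\delta$. The first inequality follows from $\omega_\delta+\tau\le\Omega+\delta$. By (F5), the second follows once we prove
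\[
\liminf_jI_{\omega_{\delta_j}}[\rho_j]\ge I_\Omega[\rho]\qquad\text{whenever }\delta_j\to0,\quad\rho_j\to\rho,\quad I[\rho_j]<\infty .
\]

Assume that the left side is finite. By (F2) and a linear change of variables,
\[
I_{\psi_\delta}[\rho_j]=c_{d,s}\int\Big(|\xi|^{s-d}-\delta^{s-1}\big(|\xi'|^2+\delta^{-2}\xi_d^2\big)^{(s-d)/2}\Big)|\hat\rho_j(\xi)|^2\rd\xi .
\]
The bracket is nonnegative because $s\ge1$, and it tends to $|\xi|^{s-d}$ almost everywhere as $\delta\to0$. Since $\omega_\delta\ge(\min\Omega)\psi_\delta$, Fatou's lemma gives $I[\rho]<\infty$. So $\rho$ vanishes on lines, and the pairs in the polar direction are $\rho\otimes\rho$-null. For fixed $\delta$, lower semicontinuity bounds the left side below by $I_{\omega_\delta}[\rho]$. This increases to $I_\Omega[\rho]$ as $\delta\downarrow0$.
\end{proof}

\subsection{The case $0<s<1$}

\begin{theorem}\label{thm_small}
Assume $d\ge2$ and $0<s<1$. Every limit shape satisfies $(\mathrm C_{m_s})$. Conversely, let $\mu$ satisfy $(\mathrm C_{m_1})$ for some $m_1>m_s$. Then for every $\epsilon>0$ some $\Omega$ satisfying {\bf (H)} selects $\mu$ up to $\epsilon$. In particular $\mu$ is a limit shape.
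\end{theorem}

\begin{proof}
The first assertion is part of Theorem \ref{thm_nec}. For the second, fix $m\in(m_s,m_1)$ and put $c_1=(m_1-m)2^{-s}$. On $\supp\mu$ we have $2^{-s}\le U^\mu\le1/m_1$, and so
\[
c_1\le v:=1-|x|^2-mU^\mu\le1 .
\]
Since $U^\mu$ is bounded on the support, the forms $Q_m$ and $Q_{m_1}$ are continuous on $L^2(\mu)$. Thus \eqref{Cm} extends to nonnegative $g\in L^2(\mu)$.

Define $F$ by \eqref{F} with this $m$ and $\nu=\mu/v$. Writing $f=gv$, we have $f\nu=g\mu$ and $mI[f\nu]+\int f^2\rd\nu=Q_m(g)$. Since $|x-y|\le2$ on the support, $Q_m(g)\ge Q_{m_1}(g)+c_1\int(g-1)^2\rd\mu$. By $(\mathrm C_{m_1})$ and (F1),
\begin{equation}\label{stab}
F(f,h)\ge e_s+\frac{c_1}2|\kappa|^{-s}\int(g-1)^2\rd\mu,\qquad F(v,\id)=e_s .
\end{equation}

We claim that $F(f,h)\to e_s$ along a sequence forces $h_\#(f\nu)$ to approach $\{\mu,\check\mu\}$. The bound on $U^\mu$ gives $\mu(B(x,r))\le Cr^s$ for all balls. As $F$ is bounded, $g\mu$ gives mass at least $1/2$ to $B(c,R/|\kappa|)$ for a fixed $R$. Hence $\int g^2\rd\mu\ge c_2|\kappa|^s$ with $c_2>0$, and
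\[
c_2-|\kappa|^{-s}\le|\kappa|^{-s}\int(g-1)^2\rd\mu\to0 .
\]
So $\kappa$ is bounded, and $g\to1$ in $L^2(\mu)$. Since $Q_m(g)\ge c_1$, the ratio $\kappa$ also stays away from $0$, and then $c$ is bounded. Any limit of $(\kappa,c)$ satisfies $\frac12|\kappa|^{-s}u_s+\kappa^2(V_s+|c|^2)=e_s$. By (F1) this means $|\kappa|=1$ and $c=0$, which proves the claim.

The measure $\nu$ may fail \eqref{nu}, so we remove a small part of it. For every $x\in\supp\mu$,
\[
r^{-s}\mu(B(x,r))\le\int_{B(x,r)}|x-y|^{-s}\rd\mu(y)\downarrow0\quad\text{as }r\downarrow0 .
\]
By Egorov's theorem the convergence is uniform on compact sets $X_j$ with $\mu(X_j)\to1$. The restriction $\nu_j$ of $\nu$ to $X_j$ then satisfies \eqref{nu}. Its functional \eqref{F} is the restriction of $F$ to densities vanishing outside $X_j$. The densities $f_j=v\chi_{X_j}/\mu(X_j)$ are bounded, and $\theta_j=F(f_j,\id)\to e_s$.

Let $\cU$ be as in \eqref{sel}. For large $j$ we have $\theta_j<\min\{1,e_s(m/m_s)^{2/(s+2)}\}$. By the claim, we also have $F(f,h)>\theta_j$ whenever $h_\#(f\nu)\notin\cU$. Theorem \ref{thm_select}, applied to $\nu_j$ and $f_j$, and \eqref{sel} complete the proof.
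\end{proof}

\appendix

\section{List of standard facts}\label{app}

Throughout, $0<s<d$.
\begin{itemize}
\item[(F1)] For $A,V>0$,
\[
\min_{\lambda>0}\Big(\frac12\lambda^{-s}A+\lambda^2V\Big)=e_s\Big(\frac{AV^{s/2}}{J_s}\Big)^{2/(s+2)} .
\]
The minimum point is unique, and it is $\lambda=1$ exactly when $sA=4V$.

\item[(F2)] For $\rho\in\cP$ one has $I[\rho]=c_{d,s}\int|\xi|^{s-d}|\hat\rho(\xi)|^2\rd\xi$ with $c_{d,s}>0$. See \cite[Lemma 12.12]{Mat} for compact support. The general case follows by writing $|x|^{-s}$ as a superposition of Gaussians. In particular, convolution with a probability measure does not increase $I$.

\item[(F3)] If $I[\rho]<\infty$, then $\rho$ vanishes on Borel sets of $\sigma$-finite $\mathcal H^s$ measure \cite[Theorem 8.7]{Mat}.

\item[(F4)] For compact $X$, put $\capa(X)=1/\inf\{I[\sigma]:\sigma\in\cP,\ \supp\sigma\subset X\}$. If the capacity is positive, the infimum is attained by the equilibrium measure \cite[Chapter II]{Lan}. A homothety of ratio $\kappa$ multiplies the capacity by $|\kappa|^s$.

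\item[(F5)] Sets of probability measures with bounded second moments are tight. Integrals of nonnegative lower semicontinuous functions are weakly lower semicontinuous. Hence $E_\Omega$ has a minimizer under {\bf (H)}. Suppose also that $G_j[\rho]\ge\int|x|^2\rd\rho$, and that $\liminf G_j[\rho_j]\ge G[\rho]$ whenever $\rho_j\to\rho$. Then $\liminf_j\inf_\cK G_j\ge\inf_\cK G$ for every closed $\cK\subset\cP$, as one sees by extracting a convergent sequence of almost minimizers.
\end{itemize}

\end{document}
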